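\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Steiner triple systems with a prescribed group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
If a permutation group $G$ preserves a Steiner triple system, then the number of points fixed by any subgroup is $0$ or is congruent to $1$ or $3$ (mod $6$). We prove that these congruences are also sufficient, for every finite group and with point stabilizers of any kind, under size hypotheses on the action. When $|G|$ is odd, the principal hypothesis is the strict form of a necessary system of linear inequalities.

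Two families of actions are settled to within a bounded number of orbits. The first consists of the actions of an arbitrary group which fix $f$ out of $v$ points and are semiregular on the rest. Here $v\ge 2f+1$ is necessary, and we find the exact existence conditions for all $v\ge 2f+C|G|$, where $C$ is an absolute constant. The second consists of the permutations of odd order whose cycle lengths form a chain under divisibility. It includes all permutations of odd prime power order.
\end{abstract}

\section{Introduction}

A Steiner triple system STS$(v)$ consists of a set $V$ of $v$ \emph{points} and a family of $3$-subsets, the \emph{blocks}, covering each pair of points once. In other words, it is a decomposition of the complete graph on $V$ into triangles. By Kirkman's theorem, the positive integers $v$ for which one exists are those congruent to $1$ or $3$ (mod $6$). We call these integers \emph{admissible}. The standard reference is \cite{CR}.

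One of the oldest questions about these designs asks which permutations, and more generally which permutation groups, preserve some STS. So far it has been answered for one kind of action at a time. Peltesohn \cite{P} showed that a $v$-cycle preserves an STS$(v)$ for every admissible $v\ne9$. Involutions with one fixed point were settled by Doyen, Rosa and Teirlinck (see \cite{CR}), and arbitrary involutions by Hartman and Hoffman \cite{HH}. Permutations with one fixed point and all other cycles of the same length were studied by Phelps and Rosa \cite{PR} and settled by Colbourn and Jiang \cite{CJ}. Gardner \cite{Ga} treated many of the analogous permutations with three fixed points, and Calahan and Gardner \cite{CG} treated permutations with two cycles.

For non-cyclic groups, most attention has gone to the \emph{$f$-pyramidal} actions, which have $f$ fixed points and one regular orbit. The case $f=1$ is studied in \cite{B,BBRT}. Buratti, Rinaldi and Traetta \cite{BRT} determined the possible orders for $f=3$, and Chang, Traetta and Zhou \cite{CTZ} did so for every $f$ over abelian groups. In these spectrum results the group may be chosen to suit $v$. The theorems of Mendelsohn \cite{Me} and of Doyen and Kantor \cite{DK} apply to every abstract group, but there the action is supplied by the construction. Recently Chee \cite{Ch} obtained asymptotically optimal invariant \emph{packings} for a large class of permutation groups.

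In this paper both the group and its action are given. All groups and sets are finite. We write $F(H)$ for the set of fixed points of a subgroup $H$. The basic restriction is the following familiar one.

\begin{lem}\label{fix}
Let $G$ preserve an STS and let $H,K\le G$. Then $F(H)$ is a subsystem, so $|F(H)|$ is zero or admissible. If $F(K)\subsetneq F(H)$, then $|F(H)|\ge 2|F(K)|+1$.
\end{lem}
\begin{proof}
An automorphism fixing two points of a block fixes the third. For the inequality, join a point of $F(H)\setminus F(K)$ to each point of $F(K)$. The third points of these blocks are distinct and lie in $F(H)\setminus F(K)$.
\end{proof}

Our main result is a converse. To state it, let $W(H)$ be the set of points whose stabilizer is exactly $H$, and put $U(H)=F(H)\setminus W(H)$. The group $\ol G_H=N_G(H)/H$ acts on $F(H)$ and is semiregular on $W(H)$. The number $k(H)$ of its orbits on $W(H)$ is the number of $G$-orbits of type $G/H$. Let $\Gamma_H$ be the graph on $F(H)$ whose edges are the pairs $xy$ with $G_x\cap G_y=H$. We call $H$ a \emph{two-point stabilizer} if $\Gamma_H$ has an edge.

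Let $\Lambda$ be a graph on a set $U$, let $w\ge0$ and let $0\le\eps<1$. Given non-negative weights on the triangles of $\Lambda$, let $\lambda(e)$ be $1$ minus the total weight of the triangles through the edge $e$, and put $d(x)=\sum_{e\ni x}\lambda(e)$. We say that $\Lambda$ has \emph{margin $\eps$} with respect to $w$ if there are weights, each at most $1/(\eps w)$, such that for all edges $e$ and points $x$
\begin{equation}\label{margin}
\lambda(e)\ge\eps,\qquad d(x)\le(1-\eps)w,\qquad \sum_{y\in U}\bigl(w-d(y)\bigr)\le(1-\eps)w^2 .
\end{equation}
The bound on the weights is omitted when $\eps w=0$. Zero weights show that \emph{every} graph with $|U|\le(1-\eps)w$ has margin $\eps$. These inequalities are a fractional version of the conditions considered by Bryant \cite{Br} for embedding partial triple systems. We say that $H$ has margin $\eps$ if the subgraph of $\Gamma_H$ induced on $U(H)$ has margin $\eps$ with respect to $|W(H)|$. We shall see that margin $0$ is necessary for every $H$.

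\begin{thm}\label{main}
For every $\eps\in(0,\frac12)$ there is a constant $C$ with the following property. Let $G$ be a permutation group on $V$. Suppose that every two-point stabilizer $H\ne G$ satisfies $k(H)\ge C$ and the following.
\begin{itemize}
\item[$(i)$] If $|\ol G_H|$ is odd, then $|W(H)|\ge\eps|F(H)|$ and $H$ has margin $\eps$.
\item[$(ii)$] If $|\ol G_H|$ is even, then $k(H)$ is at least $C$ times the number of orbits of $\ol G_H$ on $U(H)$. Moreover, whenever $g\in G$ interchanges the ends of an edge $xy$ of $\Gamma_H$, it fixes at least $C|\ol G_H|$ neighbours of $x$ in $\Gamma_H$.
\end{itemize}
Then $G$ preserves an STS on $V$ if and only if $|F(H)|$ is zero or admissible for every subgroup $H$ of $G$.
\end{thm}

The constant does not depend on $G$. Hypothesis $(i)$ holds whenever $|W(H)|\ge(\frac12+\eps)|F(H)|$, and Lemma \ref{fix} shows that $\frac12$ cannot be lowered in general. For any group, all the hypotheses hold (with $\eps=\frac14$) if $k(H)\ge C|G|(1+|U(H)|)$ for every subgroup $H$.

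Without $(ii)$ there are further obstructions. We determine them for the actions with $f$ fixed points and $k$ regular orbits, which are the many-orbit analogue of the pyramidal actions.

\begin{thm}\label{pyr}
There is an absolute constant $C$ with the following property. Let $G$ be a group of order $n$ with exactly $i$ involutions, and let $v=f+kn\ge 2f+Cn$. There exists an STS$(v)$ on which $G$ acts with $f$ fixed points and $k$ regular orbits if and only if
\begin{itemize}
\item[$(a)$] $v$ is admissible, and $f$ is zero or admissible;
\item[$(b)$] $f\ge i$, and $f\le ki$ when $k$ is odd;
\item[$(c)$] if $f=i$, then $k(kn-2i_M)\equiv0\pmod 8$ for every subgroup $M$ of index $2$, where $i_M$ is the number of involutions outside $M$.
\end{itemize}
\end{thm}

Since $v\ge2f+1$ is necessary, only a bounded number of values of $k$ remain undecided for each pair $(G,f)$. Within its range, Theorem \ref{pyr} contains the results of \cite{HH} (take $G=\Z_2$), of \cite{CJ} (take $G$ cyclic and $f=1$), and the Doyen--Wilson theorem \cite{DW} (take $G$ trivial). A similarly sharp statement holds for a large class of cycle types.

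\begin{thm}\label{chain}
There is an absolute constant $C$ with the following property. Let $\pi$ be a permutation of odd order whose distinct cycle lengths satisfy $d_1\mid d_2\mid\dots\mid d_s$, and let $v_j$ be the number of points in cycles of length at most $d_j$. Suppose that $(d_1,v_1)\ne(9,9)$ and that $v_j\ge2v_{j-1}+Cd_j$ for $2\le j\le s$. Then $\pi$ is an automorphism of an STS if and only if $v_1,\dots,v_s$ are all admissible.
\end{thm}

Here $v_j\ge2v_{j-1}+1$ is necessary.

In Section 2 we translate the problem into invariant decompositions of graphs and state a general decomposition theorem. Section 3 contains the necessary conditions. The decomposition theorem is proved in Section 4, and the three existence results are deduced from it in Section 5.

Section 4 follows the plan of the refined absorption method of Delcourt and Postle \cite{DP2}. From that work we also take the ideas of replacing edges by gadgets and of chaining parallel copies. The use of a sparse family which spans modulo an integer is related to Keevash's integral absorber \cite{K}, and matchings of orbits are used as in \cite{Ch}. The new points are an absorber which works on orbits, with bounds independent of the group, and the treatment of points with large stabilizers.

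\section{Graph decompositions and invariant STSs}

A graph is \emph{divisible} if its degrees are even and its number of edges is a multiple of $3$. Removing the edges of a triangle preserves this property. Our problem splits into independent problems, one for each conjugacy class of subgroups.

\begin{thm}\label{levels}
A permutation group $G$ preserves an STS if and only if every $\Gamma_H$ has a $\ol G_H$-invariant decomposition into triangles. If every $|F(H)|$ is zero or admissible, then every $\Gamma_H$ is divisible.
\end{thm}
\begin{proof}
In a $G$-invariant STS the three pairs of a block have the same pointwise stabilizer. So the blocks with pointwise stabilizer $H$ decompose $\Gamma_H$, and they are permuted by $N_G(H)$. Conversely, take a decomposition for one $H$ in each conjugacy class, together with its images under $G$. These form a $G$-invariant STS.

The complete graph on $F(H)$ is the edge-disjoint union of the graphs $\Gamma_K$ with $K\ge H$. The second assertion follows by downward induction on $H$.
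\end{proof}

\begin{ex}
Let a generator of $\Z_{105}$ have $a$ points in cycles of each of the lengths $15$, $21$ and $35$, and $w$ points in cycles of length $105$. Let $a$ be odd and $w$ even, so that the congruences hold. For the trivial subgroup, the graph induced on $U(1)$ is $K_{a,a,a}$. If $w=\eta a$ with $0<\eta\le1$, give all its triangles the same weight, chosen so that $d(x)=(1-\eta/6)w$. This shows that the trivial subgroup has margin $\eta/6$. The other two-point stabilizers have $U(H)=\emptyset$. So Theorem \ref{main} gives an invariant STS when $a$ is large in terms of $\eta$. Thus the points with trivial stabilizer may be far fewer than half of all points.
\end{ex}

We now fix notation for a single one of these problems. A group $G$ of order $n$ acts on a disjoint union $V=U\cup W$ of invariant sets, and it is semiregular on $W$ with $k$ orbits. Put $u=|U|$ and $w=|W|=kn$. We identify $W$ with $G\times\{1,\dots,k\}$, where $G$ multiplies the first coordinate on the left.

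A pair of points is \emph{free} if its setwise stabilizer is trivial, and \emph{inverted} if an involution interchanges its points. A pair with trivial pointwise stabilizer is either free or inverted. The inverted pairs meeting $W$ are the pairs $\{(g,j),(gt,j)\}$ with $t$ an involution.

A \emph{$G$-graph} is a $G$-invariant graph on $V$ whose edges are free. Each of its edge orbits has $n$ edges. Its \emph{quotient} is the multigraph whose vertices are the point orbits and whose edges are the edge orbits. The orbit of $x$ has degree $\deg(x)/|G_x|$ in the quotient, with loops counted twice.

A graph is \emph{transversal} if its edges are free and lie in distinct orbits. A \emph{$G$-decomposition} is a decomposition into orbits of transversal triangles. We shall often use the following remark, which holds because $G_z$ is trivial.
\begin{equation}\label{distinct}
\begin{array}{c}
\text{If $x\ne y$, and $z\in W$ is in the orbit of neither $x$ nor $y$,}\\
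\text{then the pairs $xy$, $xz$, $yz$ lie in distinct orbits.}
\end{array}
\end{equation}

Let $E$ be the quotient of $G$ by the subgroup generated by the squares. It is an elementary abelian $2$-group, which we write additively. Let $c:G\to E$ be the natural map, and let $K\le E$ be generated by the images of all point stabilizers. If some stabilizer has odd index, then $K=E$.

Choose a \emph{base point} in each orbit, taking the points $(1,j)$ in $W$. Write each point as $x=go$ with $o$ a base point, using $g=1$ when $x=o$, and put $c(x)=c(g)$. Choose once and for all a representative of each orbit of pairs. For an orbit joining $U$ to $W$, we require the end in $U$ to be a base point. The \emph{class} of the orbit with representative $xy$ is $c(x)+c(y)$. Changing the representative does not change the class inside $W$, and in general changes it only by an element of $K$. The class $c(\Gamma)$ of a $G$-graph is the sum of the classes of its edge orbits.

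The orbit of a transversal triangle satisfies the following three conditions. Hence so does every $G$-graph $\Gamma$ with a $G$-decomposition.
\begin{itemize}
\item[(D1)] All degrees in the quotient of $\Gamma$ are even.
\item[(D2)] The number of edge orbits of $\Gamma$ is a multiple of $3$.
\item[(D3)] $c(\Gamma)\in K$.
\end{itemize}

\begin{thm}\label{dec}
For every $\eps\in(0,1)$ there is $\delta>0$ with the following property. Suppose that $k\ge1/\delta$ and $u\le w/\eps$. Let $\Gamma$ be a $G$-graph whose induced subgraph on $U$ has margin $\eps$ with respect to $w$. Suppose that the pairs which meet $W$ and are not edges of $\Gamma$ form a graph of maximum degree at most $\delta w$. Then $\Gamma$ has a $G$-decomposition if and only if it satisfies {\rm(D1)}, {\rm(D2)} and {\rm(D3)}.
\end{thm}

In our applications (D2) can always be arranged by using short orbits.

\begin{lem}\label{short}
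Let $\Gamma$ be a divisible $G$-graph which contains all free pairs inside two of the orbits on $W$. Then {\rm(D2)} can be achieved by removing at most two orbits of triangles inside $W$. This lowers each degree by at most $2$ and does not affect {\rm(D1)} or {\rm(D3)}.
\end{lem}
\begin{proof}
If $3\nmid n$, then (D2) already holds. Otherwise let $g$ have order $3$. For $x\in W$, the orbit of the triangle $\{x,gx,g^2x\}$ decomposes a single edge orbit. This edge orbit is a loop of the quotient and has class $c(g)=0$. Remove zero, one or two such orbits, using different point orbits.
\end{proof}

\section{The ``only if'' part}

The necessity of the congruences in Theorem \ref{main} is Lemma \ref{fix}. The same lemma gives necessity in Theorem \ref{chain}, since $v_j$ is the number of fixed points of $\pi^{d_j}$. We next justify the claim made about margins.

\begin{lem}
If $G$ preserves an STS, then every subgroup $H$ has margin $0$.
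\end{lem}
\begin{proof}
Put $U=U(H)$, $W=W(H)$ and $w=|W|$. Consider the decomposition of $\Gamma_H$ given by Theorem \ref{levels}. Give weight $1$ to its triangles inside $U$, and weight $0$ to all other triangles inside $U$. For $x\in U$, the number $d(x)$ counts the blocks through $x$ with exactly one point in $W$. Hence $d(x)\le w$. The remaining $w-d(x)$ points of $W$ are matched in pairs by blocks through $x$. Different points $x$ use different pairs, so $\sum_x(w-d(x))\le w(w-1)$.
\end{proof}

The next theorem has no restriction on $k\ge1$. Its last step is the index $2$ argument used for one regular orbit in \cite{B,BRT}.

\begin{thm}\label{nec}
If $G$ acts on an STS with $f$ fixed points and $k\ge1$ regular orbits, then conditions $(a)$, $(b)$ and $(c)$ of Theorem \ref{pyr} hold.
\end{thm}
\begin{proof}
Condition $(a)$ follows from Lemma \ref{fix}. Let $U$ be the set of fixed points and $W$ its complement. For $x\in W$ and an involution $t$, the block through $x$ and $tx$ is fixed by $t$. Its third point therefore lies in $U$. For fixed $x$, different involutions give different third points. Hence $f\ge i$.

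The blocks through a point $p\in U$ induce a $G$-invariant perfect matching on $W$. If $x$ is matched with $gx$, then $gx$ is matched with $g^2x$, so $g$ is an involution. Thus a pair inside an orbit of $W$ lies in a block with a fixed point if and only if it is inverted. When $k$ is odd, the matching must pair some orbit with itself. So $p$ is the third point for one of the $ki$ orbits of inverted pairs. Each of these orbits has only one third point, and hence $f\le ki$.

Now let $f=i$, and let $M$ have index $2$. The blocks through inverted pairs cover all pairs between $U$ and $W$. So the free pairs in $W$ are decomposed into blocks, whose stabilizers have order $1$ or $3$. Call a pair \emph{crossing} if exactly one of its points lies in $M\times\{1,\dots,k\}$. This property is $G$-invariant. The number of orbits of free crossing pairs is
\begin{equation}\label{cross}
\frac1n\left(\Bigl(\frac{kn}2\Bigr)^2-\frac{kn\,i_M}2\right)=\frac{k(kn-2i_M)}4 .
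\end{equation}
A block with stabilizer of order $3$ has no crossing pair. Every other block orbit covers zero or two orbits of crossing pairs. So the number in (\ref{cross}) is even, which is $(c)$.
\end{proof}

\section{The decomposition theorem}

In this section we prove that (D1)--(D3) are sufficient in Theorem \ref{dec}. We assume its hypotheses throughout, with $\delta$ sufficiently small. Constants implied by $O(\cdot)$ depend only on $\eps$. Note that $|V|=O(w)$ and $1\le n\le\delta w$.

We use three known results. The first is the existence of absorbers, due to Barber, K\"uhn, Lo and Osthus.

\begin{thm}[\cite{BKLO}]\label{absorber}
For every divisible graph $P$ there is a graph $A_P$, containing the vertices of $P$ as an independent set, such that both $A_P$ and $A_P\cup P$ have triangle decompositions.
\end{thm}

\begin{thm}[Beck and Fiala \cite{BF}]\label{round}
Suppose that each element of a finite set $X$ lies in at most $t$ members of a family $\mathcal S$ of subsets of $X$. For every $p:X\to[0,1]$ there is $Y\subseteq X$ such that $|Y\cap S|$ differs from $\sum_{x\in S}p(x)$ by at most $t$, for every $S\in\mathcal S$.
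\end{thm}

The third is the case $r=3$, $\beta=\frac12$ of the ``nibble with reserves'' theorem of Delcourt and Postle. It is proved in \cite{DP1} and stated in this form in \cite[Section 2]{DP2}.

\begin{thm}[\cite{DP1,DP2}]\label{nibble}
There are $\alpha\in(0,1)$ and $D_0$ such that the following holds for all $D\ge D_0$. Let $\mathcal A$ and $\mathcal B$ be disjoint sets. Let $\mathcal H_1$ and $\mathcal H_2$ be $3$-uniform multi-hypergraphs on $\mathcal A$ and $\mathcal A\cup\mathcal B$ respectively, where each edge of $\mathcal H_2$ has exactly one vertex in $\mathcal A$. Suppose that
\begin{itemize}
\item each vertex of $\mathcal A$ has degree between $D-\sqrt D$ and $D$ in $\mathcal H_1$, and degree at least $D^{1-\alpha}$ in $\mathcal H_2$;
\item each vertex of $\mathcal B$ has degree at most $D$ in $\mathcal H_2$;
\item any two vertices lie together in at most $\sqrt D$ edges of $\mathcal H_1\cup\mathcal H_2$.
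\end{itemize}
Then $\mathcal H_1\cup\mathcal H_2$ has a matching which covers $\mathcal A$.
\end{thm}

Consider a list of sets or sequences of points. Its \emph{load at $x$} is $|G_x|$ times the number of occurrences in the list of points from the orbit of $x$. Its \emph{load} is the maximum of these numbers. Replacing a member of the list by an image under $G$ does not change the load. The sum of the loads over $V$ is $n$ times the total number of occurrences. For a list of representatives of the edge orbits of a $G$-graph, the load at $x$ is $\deg(x)$.

\begin{lem}\label{greedy}
Fix $M$. Let $\beta\ge\delta$ be sufficiently small in terms of $M$ and $\eps$, and let $Z$ be a $G$-graph of maximum degree at most $\beta w$. Let $F_1,\dots,F_m$ be graphs with at most $M$ vertices each. Suppose that each $F_j$ has a non-empty independent set of \emph{roots}, which are distinct points of $V$, and that the list of root sets has load at most $\beta w$.

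Then the other vertices can be placed in $W$ so that each $F_j$ is a subgraph of $\Gamma-Z$, all edges of all the $F_j$ lie in distinct orbits, and the list of vertex sets has load $O(\beta w)$. Here the implied constant also depends on $M$.
\end{lem}
\begin{proof}
We have $nm\le\beta w|V|$. So the loads due to non-root vertices always sum to at most $M\beta w|V|$. Call a point of $W$ \emph{full} if this load exceeds $4M\beta|V|$ there. At most $w/4$ points are full at any time.

Place the non-root vertices one at a time, never on a full point. All loads then stay $O(\beta w)$. Hence the union of the edge orbits used so far has maximum degree $O(\beta w)$.

Suppose that we are placing a vertex $z$ of $F_j$. For each neighbour $y$ of $z$ already placed, we need $yz$ to be an edge of $\Gamma-Z$ in an unused orbit. This excludes $O(\beta w)$ points. We also exclude the at most $Mn$ points in the orbits of the earlier vertices of $F_j$. By (\ref{distinct}), the new edges then lie in distinct orbits. In all, fewer than $w$ points are excluded.
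\end{proof}

Let $\mathcal P$ be the vector space over $\Z_2$ whose basis is the set of orbits of pairs of points, free or not. We identify a $G$-graph with the sum of its edge orbits. We identify a closed walk in the complete graph on $V$ with the sum of the orbits of its steps. The next lemma is where the group structure enters.

\begin{lem}\label{walks}
Let $\delta\le\beta\le1$. Let $R$ be a $G$-graph of maximum degree at most $\beta w$ whose edges all meet $W$. There is a list of closed walks of length at most $4$, with load $O(\sqrt\beta\,w)$, whose span in $\mathcal P$ contains every $G$-graph $L\subseteq R$ satisfying {\rm(D1)} and $c(L)=0$.
\end{lem}
\begin{proof}
Call a vector \emph{even} if its terms have an even number of ends in each point orbit. Then $L$ is even of class $0$, and the same will be true of all our walks. We reduce $L$ to zero by adding walks. The list itself will not depend on $L$.

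\emph{Step 1.} For each base point $o\in U$, let $oz_1,\dots,oz_r$ be the chosen representatives of the edge orbits of $R$ at $o$. Take the closed walks $(o,z_j,z_{j+1})$ for $1\le j<r$. Altogether they have load $O(\beta w)$. Since $L$ contains an even number of the orbits at $o$, adding some of these walks removes all of them. The resulting vector is supported on a fixed list $R_1$ of pairs in $W$, of load $O(\beta w)$. This list consists of the pairs $z_jz_{j+1}$ and the representatives of the edge orbits of $R$ inside $W$.

\emph{Step 2.} Write $[j,l,g]$ for the orbit of $\{(1,j),(g,l)\}$, and put $[j,j,1]=0$. The closed walk through $(1,j),(g,l),(g,l'),(1,j')$, with stationary steps omitted, is the vector
\begin{equation}\label{move}
[j,l,g]+[j',l',g]+[j,j',1]+[l,l',1].
\end{equation}
Put $m=\lceil\beta^{-1/2}\rceil$. Split $\{1,\dots,k\}$ into $\lceil k/m\rceil$ intervals of length at most $m$, and call the first element of each interval its \emph{hub}. Form a tree on $\{1,\dots,k\}$ by joining each non-hub to its hub and each hub other than $1$ to the preceding hub. By a \emph{tree edge} we mean an orbit $[j,j',1]$ with $jj'$ in this tree.

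For each member $[j,l,g]$ of $R_1$, take the walk (\ref{move}) in which $j'$ and $l'$ are the hubs of $j$ and $l$. These walks have load $O(m\beta w)$. For all hubs $j,l$ and all $g\in G$, also take the walk (\ref{move}) in which $j'$ and $l'$ are the preceding hubs, where $1$ is taken to precede itself. These walks have load $O(\lceil k/m\rceil n)$. Both bounds are $O(\sqrt\beta\,w)$.

By adding these walks we turn our vector into a sum of tree edges and of terms $[g]:=[1,1,g]$. The vector is still even, and each $[g]$ is even. A non-empty set of edges of a tree has a vertex of odd degree, so no tree edge remains. We are left with a sum $\sum_{g\in X}[g]$ in which $\sum_{g\in X}c(g)=0$.

\emph{Step 3.} The closed walk through $(1,1),(g,1),(gh,1)$ is the vector $[g]+[h]+[gh]$. These vectors span a space of dimension at most $n$. Add to the list at most $n$ of these walks which span it. They have load at most $3n$. Modulo this space, $g\mapsto[g]$ is a homomorphism from $G$ to an elementary abelian $2$-group. It therefore factors through $E$, and so $\sum_{g\in X}[g]$ lies in the span.
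\end{proof}

We now turn this linear statement into an absorber.

\begin{lem}\label{omni}
Let $\beta\ge\delta$ be sufficiently small in terms of $\eps$. Let $R,Z\subseteq\Gamma$ be $G$-graphs of maximum degree at most $\beta w$, and suppose that all edges of $R$ meet $W$. There is a $G$-graph $A\subseteq\Gamma-R-Z$ of maximum degree $O(\sqrt\beta\,w)$, whose edges all meet $W$, with the following property. For every $G$-graph $L\subseteq R$ satisfying {\rm(D1)}, {\rm(D2)} and $c(L)=0$, the graph $A\cup L$ has a $G$-decomposition.
\end{lem}
\begin{proof}
We apply Lemma \ref{greedy} three times, each time avoiding $R$, $Z$ and all edge orbits used before. All the lists involved will have load $O(\sqrt\beta\,w)$, and all the graphs will have bounded order.

\emph{Paths.} Take the walks given by Lemma \ref{walks}. For each step of each walk, embed two paths of length $3$ joining its ends. Call them the \emph{first} and the \emph{second} path of the step. Let $A_1$ be the union of their edge orbits.

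For each orbit $e$ of pairs, form a sequence of \emph{copies} of $e$. It begins with one edge from $e$ if $e$ is an edge orbit of $R$. It continues with the first and the second path of each step lying in $e$, one step after another. Now let $Q_1,\dots,Q_m$ be the following graphs:
\begin{itemize}
\item for each walk, the union of the first paths of its steps;
\item for each two copies at distance $1$ or $2$ in one of the sequences, their union, after one of them has been moved by an element of $G$ so that they have the same ends.
\end{itemize}
Each $Q_j$ is transversal, has even degrees and has at most $12$ edges. Each copy is used in at most five of them, so their list has load $O(\sqrt\beta\,w)$.

Given $L$, write it as a sum of walks, and select the graphs $Q_j$ belonging to these walks. Delete the selected first paths from the sequences. Also delete the initial edge of $e$ when $e$ is not in $L$. Because $L$ is the sum of the selected walks, each sequence now has even length. No second path has been deleted, so consecutive remaining copies were at distance at most $2$. Pair them off in order and select the corresponding graphs $Q_j$. The selected graphs then use each edge orbit of $L\cup A_1$ exactly once.

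\emph{Cycles.} For each $j$, embed a set $B_j$ of three $4$-cycles, each rooted at a vertex of $Q_j$. Let $A_2$ be the union of their edge orbits, and put $B_0=\emptyset$. A \emph{piece of index $j$} is a non-empty divisible graph formed by some cycles of $B_{j-1}\cup B_j$, with or without $Q_j$. Pieces are transversal and have at most $36$ edges. There are at most $2^7$ pieces of each index.

Given $L$, define pieces $P_1,\dots,P_m$ in turn. The piece $P_j$ consists of $Q_j$ if this was selected, all cycles of $B_{j-1}$ not yet used, and one, two or three cycles of $B_j$. The last number is chosen to make the number of edges a multiple of $3$. Each of $L$, $A_1$ and $A_2$ satisfies (D2). So the number of cycles of $B_m$ left at the end is a multiple of $3$, and hence is zero. Thus $P_1,\dots,P_m$ use each edge orbit of $L\cup A_1\cup A_2$ exactly once.

\emph{Absorbers.} For every piece $P$ of every index, embed the graph $A_P$ of Theorem \ref{absorber}, rooted at the vertices of $P$. Only finitely many isomorphism types of $P$ occur, so these graphs have bounded order. Let $A$ be the union of $A_1$, $A_2$ and the edge orbits of all the $A_P$.

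Given $L$, decompose $A_P\cup P$ into triangles when $P$ is one of $P_1,\dots,P_m$, and decompose $A_P$ otherwise. These triangles use each edge orbit of $A\cup L$ exactly once. Their orbits form the required $G$-decomposition.
\end{proof}

Condition (D3) only gives a class in $K$, whereas Lemma \ref{omni} needs class $0$. The next lemma lets us correct the class while using very few edges at points with large stabilizers.

\begin{lem}\label{switch}
There are $G$-graphs $S,T\subseteq\Gamma$ of maximum degree $O(n)$, with $S$ between $U$ and $W$ and $T$ inside $W$, and a coset of $K$ with the following property. For every $\kappa$ in this coset there is a $G$-graph $T'\subseteq T$ such that $c(T')=\kappa$ and $S\cup T'$ has a $G$-decomposition.
\end{lem}
\begin{proof}
Choose points $x_1,\dots,x_s\in U$ in distinct orbits, and non-zero subgroups $K_j\le c(G_{x_j})$, such that $K=K_1\oplus\dots\oplus K_s$. Then $\sum_j|K_j|\le|K|\le n$. For $\kappa\in K_j$, choose $h_\kappa\in G_{x_j}$ with $c(h_\kappa)=\kappa$.

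For each $j$, perform the following step twice. Choose $a,b\in W$ in different orbits such that $x_ja$ and $x_jb$ are edges of $\Gamma$ in unused orbits. Require also that, for more than half of the $\kappa\in K_j$, the pair $\{a,h_\kappa b\}$ is an edge of $\Gamma$ in an unused orbit. Put the orbits of $x_ja$ and $x_jb$ into $S$, and the orbits of these edges $\{a,h_\kappa b\}$ into $T$.

Throughout the process $S\cup T$ has maximum degree $O(n)$. So for independent uniformly random $a$ and $b$, each individual requirement fails with probability $O(\delta)$. By Markov's inequality a suitable choice exists.

The orbit of the triangle $\{x_j,a,h_\kappa b\}$ covers the orbits of $x_ja$ and $x_jb$, and one orbit of $T$, whose class is $c(a)+c(b)+\kappa$. Choose one such triangle for each step. The sum of two subsets of $K_j$, each with more than $|K_j|/2$ elements, is the whole of $K_j$. Hence the total class of the orbits used in $T$ ranges over a full coset of $K$.
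\end{proof}

The margin is needed only in the next lemma. Its correction step uses the edge gadgets of \cite{BKLMO}.

\begin{lem}\label{frac}
Let $\gamma\ge\delta$ be sufficiently small in terms of $\eps$. Let $J\subseteq\Gamma$ be a $G$-graph which agrees with $\Gamma$ on $U$ and has no edge inside an orbit of $W$. Suppose that the non-edges of $J$ meeting $W$ form a graph of maximum degree at most $\gamma w$. Then the transversal triangles of $J$ have $G$-invariant non-negative weights, each $O(1/w)$, whose sum on every edge of $J$ is $1$.
\end{lem}
\begin{proof}
Take weights on the triangles inside $U$ which satisfy (\ref{margin}), and average them over $G$. Set the weight to zero on each triangle with two points in the same orbit. This increases $\lambda(e)$ by at most $2n/(\eps w)$ when the ends of $e$ lie in different orbits. Each point is on fewer than $n$ edges inside its own orbit. So each $d(x)$ increases by $O(\delta w)$. Therefore the numbers
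\[
\lambda(e),\qquad a_x=1-\frac{d(x)}w\quad(x\in U),\qquad b=1-\frac1w\sum_{x\in U}a_x
\]
all lie in $[\eps/2,1]$.

Every triangle of $J$ meeting $W$ is transversal, by (\ref{distinct}). Give it weight $\lambda(xy)/w$ if its points in $U$ are $x$ and $y$, weight $a_x/w$ if its only point in $U$ is $x$, and weight $b/w$ if it lies in $W$. Up to an error $O(\gamma)$, the total weight on an edge is now
\[
(1-\lambda(e))+\lambda(e),\qquad \frac{d(x)}w+a_x,\qquad\text{or}\qquad \frac1w\sum_{x\in U}a_x+b,
\]
according as the edge lies in $U$, joins $x\in U$ to $W$, or lies in $W$. Each of these expressions equals $1$. Let $\eta_e=O(\gamma)$ be $1$ minus the actual total on $e$.

Consider a $K_5$ containing an edge $e$. Give weight $\frac13$ to each of its triangles which contains $e$ or is disjoint from $e$, and weight $-\frac16$ to the others. The total is $1$ on $e$ and $0$ on the other nine edges. Each edge $e$ of $J$ extends to at least $w^3/12$ copies of $K_5$ in $J$ by adding three points of $W$. Average the above weighting over these copies, multiply it by $\eta_e$, and add it to our weights. Do this for every $e$.

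All edge totals become $1$, and the weights remain $G$-invariant. Only triangles meeting $W$ are affected. Each of them lies in $O(w^2)$ copies of $K_5$, so its weight changes by $O(\gamma/w)$. That weight was at least $\eps/(2w)$, so it stays non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Choose an integer $q$ large in terms of $\eps$, then an integer $D$ large in terms of $q$, and finally $\delta$ small in terms of $D$. Take $S$ and $T$ from Lemma \ref{switch}.

\emph{The reserve.} Distribute the point orbits among the cells of a $q\times q$ array. Since orbits have at most $n$ points, we can arrange that each cell has between $w/q^2-n$ and $w/q^2+n$ points of $W$, and at most $u/q^2+n$ points of $U$. Let $R$ consist of the edges of $\Gamma-S-T$ which meet $W$ and whose ends lie in a common row or a common column. It has maximum degree $O(w/q)$.

Apply Lemma \ref{omni} to $R\cup T$, with $Z=S$ and $\beta=O(1/q)$, to obtain $A$. Put $J=\Gamma-S-T-R-A$. Then Lemma \ref{frac} applies to $J$ with $\gamma=O(q^{-1/2})$.

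A \emph{reserve triangle} is a transversal triangle with one edge in $J$ and two in $R$. For an edge $xy$ of $J$, consider the cell in the row of $x$ and the column of $y$. By (\ref{distinct}), all but $O(\delta w)$ of its points in $W$ complete $xy$ to a reserve triangle. So $xy$ lies in at least $w/(2q^2)$ reserve triangles. An edge of $R$ lies in $O(w/q)$ reserve triangles, hence in at most $w$.

\emph{The matching.} Let $\mathcal A$ and $\mathcal B$ be the sets of edge orbits of $J$ and of $R$. Each orbit of transversal triangles of $J$ gives a hyperedge on $\mathcal A$, with the weight from Lemma \ref{frac}. Each orbit of reserve triangles gives a hyperedge on $\mathcal A\cup\mathcal B$, with weight $1/w$. Call these hyperedges of the first and of the second kind.

If an orbit of transversal triangles uses the orbit of an edge $xy$, then exactly one of its members contains $xy$. So the weighted degrees of the first kind are all $1$. The weighted degrees of the second kind are at least $1/(2q^2)$ on $\mathcal A$ and at most $1$ on $\mathcal B$. At most $4n$ triangles through $xy$ have another edge in a given orbit. So the hyperedges through any two vertices have total weight $O(n/w)=O(\delta)$.

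Multiply all weights by $D-6$; they remain at most $1$. Apply Theorem \ref{round} to the following sets: the hyperedges of each kind through each vertex, and the hyperedges through each pair of vertices. Each hyperedge lies in six of these sets. We obtain multi-hypergraphs $\mathcal H_1$ and $\mathcal H_2$, of the first and second kind, such that
\begin{itemize}
\item the degrees in $\mathcal H_1$ lie between $D-12$ and $D$;
\item the degrees in $\mathcal H_2$ are at least $(D-6)/(2q^2)-6$ on $\mathcal A$ and at most $D$ on $\mathcal B$;
\item any two vertices lie in at most $7$ common hyperedges.
\end{itemize}
Theorem \ref{nibble} now gives a $G$-decomposition of $J\cup(R-L_0)$ for some $G$-graph $L_0\subseteq R$.

\emph{Absorption.} For $T'$ as in Lemma \ref{switch}, put $L=L_0\cup(T-T')$. Then $\Gamma$ is the edge-disjoint union of
\[
J\cup(R-L_0),\qquad S\cup T',\qquad A,\qquad L.
\]
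The first three graphs have $G$-decompositions; for $A$, use the empty graph in Lemma \ref{omni}. Hence $L$ satisfies (D1)--(D3). As $T'$ varies, $c(L)$ ranges over a coset of $K$, and by (D3) this coset is $K$ itself. Choose $T'$ so that $c(L)=0$. Then $A\cup L$ has a $G$-decomposition by Lemma \ref{omni}, and therefore so does $\Gamma$.
\end{proof}

\section{The ``if'' part}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Theorem \ref{dec}, and let $C$ be large in terms of $\eps$ and $\delta$. By Theorem \ref{levels}, each $\Gamma_H$ is divisible, and it suffices to decompose it invariantly. For $H=G$ this is Kirkman's theorem.

Fix a two-point stabilizer $H\ne G$. From now on write $G$, $V$, $U$, $W$ for $\ol G_H$, $F(H)$, $U(H)$, $W(H)$, and use the notation of Section 2. The graph $\Gamma_H$ contains all pairs meeting $W$, and each of its edges is free or inverted.

\medskip
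Case $(i)$: $n$ is odd. Then $\Gamma_H$ is a $G$-graph. It satisfies (D1), since its degrees are even and all stabilizers have odd order. It satisfies (D3), since $E=0$. Apply Lemma \ref{short} and then Theorem \ref{dec}.

\medskip
Case $(ii)$: $n$ is even. Let $r$ be the number of orbits on $U$. Then $k\ge Cr$ and $u\le rn\le w/C$, so every graph on $U$ has margin $\eps$.

We first cover the inverted edges. A \emph{candidate} for an edge $\{x,tx\}$, inverted by $t$, is a neighbour $z$ of $x$ in $\Gamma_H$ which is fixed by $t$. There are at least $Cn$ candidates, and they all lie in $U$. If $z$ is not in the orbit of $x$, then $xz$ is free. In that case the orbit of the triangle $\{x,tx,z\}$ decomposes the union of the orbits of $\{x,tx\}$ and $xz$. We shall choose such a candidate for one representative of each inverted orbit, so that the edges $xz$ lie in distinct orbits.

Consider the inverted orbits inside $U$. The one represented by $\{x,tx\}$ has at least $(C-1)n/|G_x|$ possibilities for the orbit of $xz$. Let it spread a unit of weight equally over them. At most $n/|G_x|$ inverted orbits lie inside the orbit of $x$. An edge orbit meets at most two point orbits, so it receives weight at most $2/(C-1)\le1$. By Hall's theorem we can make distinct choices.

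The inverted orbits inside $W$ are represented by the pairs $\{x,tx\}$, with $x$ a base point and $t$ an involution. The candidates are all the fixed points of $t$. We only need different involutions at the same $x$ to receive different candidates, but we must also control the degrees and their parities.

Since $|V|$ is odd, a Sylow $2$-subgroup of $G$ fixes a point. Let $O_0\subseteq U$ be the orbit of this point. Every involution fixes some point of $O_0$. For each other orbit $O\subseteq U$ whose stabilizers have even order, choose a point $z_O\in O$, an involution $t_O$ fixing $z_O$, and a point $z'_O\in O_0$ fixed by $t_O$. Choose also a base point $x_O\in W$, using different base points for different $O$. Postpone the pair $\{x_O,t_Ox_O\}$, and reserve the candidates $z_O$ and $z'_O$ for it.

Treat the other pairs $\{x,tx\}$ one at a time. Choose a candidate which is not already used or reserved at $x$, and which is joined to at most $\delta w/2$ points of $W$ by the triangle orbits chosen so far. At most $nw$ edges between $U$ and $W$ are ever used. So at most $n+2+2n/\delta<Cn$ candidates are excluded. Finally, give the pair $\{x_O,t_Ox_O\}$ whichever of $z_O$ and $z'_O$ leaves $O$ with even degree in the quotient. This choice affects no orbit of $U$ other than $O$ and $O_0$.

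The uncovered edges form a divisible $G$-graph $\Gamma$. Each point of $U$ has lost at most $\delta w/2+n+rn\le\delta w$ neighbours in $W$, and each point of $W$ has lost at most $2n$ neighbours. An orbit with stabilizers of odd order has even degree in the quotient, because $\Gamma$ has even degrees. The other orbits, apart from $O_0$, have even degree by construction. Then so does $O_0$, since the degree sum is even. Thus (D1) holds. Also (D3) holds, since the stabilizers in $O_0$ have odd index. Lemma \ref{short} and Theorem \ref{dec} complete the decomposition.
\end{proof}

For the other two theorems, we keep the notation of Section 2. The \emph{join} of $U$ and $W$ is the graph of all pairs meeting $W$. It is divisible exactly when $u+w$ is odd, $uw$ is even, and $\binom w2+uw\equiv0\pmod3$. We consider two situations:
\begin{itemize}
\item[(A)] $G$ fixes $U$ pointwise, and conditions $(b)$ and $(c)$ of Theorem \ref{pyr} hold with $f=u$;
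\item[(B)] $G$ is cyclic of odd order, and its orbit lengths on $U$ form a chain under divisibility.
\end{itemize}

\begin{lem}\label{join1}
There is an absolute constant $C_1$ with the following property. In situation {\rm(A)} or {\rm(B)}, if the join is divisible, $k\ge C_1$ and $u\le\frac{11}{12}w$, then the join has a $G$-invariant decomposition into triangles.
\end{lem}
\begin{proof}
We use Theorem \ref{dec} with $\eps=\frac1{12}$. In situation (B) the join is a $G$-graph satisfying (D1) and (D3), so it suffices to apply Lemma \ref{short} first.

In situation (A), choose distinct points $\infty_t\in U$, one for each involution $t$. Let $U'$ be the set of the other $u-i$ points of $U$. Take all the triangles
\[
\{\infty_t,(g,j),(gt,j)\}.
\]
If $k$ is odd, we modify them as follows. In this case $u-i$ is even: either $n$ is odd and $u=i=0$, or $n$ is even and both $u$ and $i$ are odd. Also $u-i\le(k-1)i$ by $(b)$. Split $U'$ into pairs $\{p,p'\}$, and assign to these pairs distinct labels $(t,s)$, with $t$ an involution and $1\le s\le(k-1)/2$. For the pair labelled $(t,s)$, replace $\infty_t$ by $p$ in the triangles with $j=2s-1$, and by $p'$ in those with $j=2s$. Then add the triangles
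\[
\{\infty_t,(g,2s-1),(gt,2s)\},\qquad g\in G.
\]

For either parity of $k$, all inverted pairs and all edges at the points $\infty_t$ are now covered. The uncovered edges form a divisible $G$-graph $\Gamma$ on $U'\cup W$. At each point it misses at most $3n$ pairs meeting $W$. In the quotient, a point of $U'$ has degree $k$ if $k$ is even and $k-1$ if $k$ is odd. So (D1) holds.

If $U'\ne\emptyset$, then $K=E$ and (D3) holds. If $U'=\emptyset$, then $\Gamma$ consists of all free pairs in $W$. For a subgroup $M$ of index $2$, the image of $c(\Gamma)$ in $G/M$ is the parity of the number (\ref{cross}), which is even by $(c)$. Hence $c(\Gamma)=0$. Now apply Lemma \ref{short} and Theorem \ref{dec}.
\end{proof}

To replace the factor $\frac{11}{12}$ by an additive term, we use two results on edge colourings. A complete multipartite graph with parts of the same even size has a $1$-factorization \cite{LH}. The Goldberg--Seymour conjecture, proved by Chen, Jing and Zang \cite{CJZ}, states that a loopless multigraph has a proper edge colouring with $u$ colours provided that its maximum degree is less than $u$ and every odd set $X$ of at least three vertices spans at most $u(|X|-1)/2$ edges.

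\begin{lem}\label{join2}
There is an absolute constant $C$ with the following property. In situation {\rm(A)} or {\rm(B)}, if the join is divisible and $u\le w-Cn$, then the join has a $G$-invariant decomposition into triangles.
\end{lem}
\begin{proof}
Take $C=\max\{C_1,12\}$ and put $r=w-u$. Then $r$ is odd and $r\ge Cn$. By Lemma \ref{join1} we may assume that $r<w/12$. In particular $u>0$, so $w$ is even.

Choose a multiple $m$ of $6$ with $2r\le mn\le3r$. Then $m<k/4$. Split the $k$ orbits on $W$ into $s\ge3$ \emph{small parts} of $m$ orbits each and one \emph{last part} of $m'$ orbits, where $m\le m'<2m$. Thus $m'\equiv k\pmod6$. For $\mu\in\{m,m'\}$ put $u_\mu=\mu n-r$. Then
\[
i<r\le u_\mu\le\tfrac56\mu n .
\]
The join of $u_\mu$ points with a part of $\mu$ orbits is divisible. Indeed, $\mu n$ is even and $u_\mu$ is odd. Its number of edges is a multiple of $3$ when $\mu=m$, and is congruent modulo $3$ to that of the original join when $\mu=m'$.

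\medskip
Case 1: $k$ is even. A \emph{bundle} is an invariant $n$-subset of $U$. We claim that the complete tripartite graph on a bundle and two orbits $j,l$ of $W$ has an invariant triangle decomposition.

In situation (A), label the points of the bundle $p_h$, $h\in G$, and take the triangles $\{p_h,(g,j),(gh,l)\}$. In situation (B), let $G=\Z_n$. Split $\{0,\dots,n-1\}$ into intervals, assigning an interval of length $\ell$ to each orbit of length $\ell$ in the bundle. Identify that orbit with $\Z_\ell$. For $h$ in its interval and $g\in\Z_n$, take the triangle formed by $(g,j)$, $(g+2h,l)$ and the point $g+h$ of $\Z_\ell$. As $n$ is odd, this proves the claim.

The set $U$ contains $\lfloor u/n\rfloor\ge k-m$ disjoint bundles. In situation (B), they are obtained by taking the orbits in order of decreasing length. Hence there are invariant sets $U_m\subseteq U_{m'}\subseteq U$, of sizes $u_m$ and $u_{m'}$, such that $U_{m'}\setminus U_m$ is a union of $m'-m$ bundles and $U\setminus U_{m'}$ is a union of $k-m'=sm$ bundles. By Lemma \ref{join1}, decompose the join of each small part with $U_m$, and the join of the last part with $U_{m'}$.

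Regard the $k-m$ bundles as colours, and consider the complete multipartite graph on $\{1,\dots,k\}$ defined by the parts. By the claim, it remains to colour its edges properly so that each vertex of a small part sees all the colours, and each vertex of the last part sees exactly the $sm$ colours outside $U_{m'}$.

Take a $1$-factorization of the subgraph on the small parts. Give $m'-m$ of its factors the colours inside $U_{m'}$. The other $sm-m'$ factors form a graph which we colour properly with the remaining $sm$ colours. By exchanging colours along alternating paths, we may assume that each of these colours is used exactly $(sm-m')/2$ times. Then each of the $sm$ vertices misses $m'$ colours, and each of the $sm$ colours misses $m'$ vertices. By K\"onig's theorem, this incidence relation splits into $m'$ perfect matchings. Assign one matching to each vertex of the last part, and use it to colour the edges at that vertex. This is the required colouring.

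\medskip
Case 2: $k$ is odd. Then $n$ is even, so we are in situation (A). By $(b)$ we have $i\ge u/k>\frac{11}{12}n$, and hence $u_{m'}\le m'i$. So Lemma \ref{join1} decomposes the join of each part with $u_\mu$ fixed points. From these decompositions, keep only the triangles inside $W$.

At each point of $W$ they cover $\mu n-1-u_\mu=r-1$ pairs, which leaves $u$ pairs inside $W$. As in the proof of Theorem \ref{nec}, they cover all free pairs inside each orbit and no inverted pair. So the uncovered free pairs in $W$ have a loopless quotient on $\{1,\dots,k\}$, which is regular of degree $u-i<u$.

We claim that this quotient has a proper edge colouring with $u$ colours. Let $X$ be an odd set of at least three vertices, and let $\partial X$ be the number of edges leaving it. The Goldberg--Seymour condition for $X$ is equivalent to
\[
|X|\,i+\partial X\ge u.
\]
If $|X|=k$, this is $(b)$. Otherwise $a=\min\{|X|,k-|X|\}$ is at least $2$. Each vertex on the smaller side has at least $(k-a)n-r=u-an$ edges to the other side. So $\partial X\ge a(u-an)$. This is at least $u$, because $u\ge4n$ when $a=2$, and $u-an\ge u-w/2\ge u/3$ when $a\ge3$. The claim follows.

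Use the points of $U$ as the colours. Each vertex misses exactly $i$ colours. Assign these bijectively to the $i$ orbits of inverted pairs at that vertex. Each colour class is now an invariant perfect matching of $W$. Joining it to the corresponding point of $U$ completes the decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pyr}]
Necessity is Theorem \ref{nec}. For sufficiency, let $U$ be the set of fixed points. By $(a)$, the complete graphs on $U$ and on $U\cup W$ are divisible, and hence so is the join. The inequality $v\ge2f+Cn$ says that $u\le w-Cn$. Decompose the join by Lemma \ref{join2}, and place any STS$(f)$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Necessity was noted in Section 3. For sufficiency, we construct by induction on $j$ an invariant STS on the $v_j$ points in cycles of length at most $d_j$.

For $j=1$ and $v_1\ne9$, take a cyclic STS$(v_1)$ \cite{P} and a suitable power of its cyclic automorphism. If $v_1=9$, then $d_1$ is $1$ or $3$, and we take the affine plane of order $3$ with a translation. For $j\ge2$, let $U$ consist of the previous $v_{j-1}$ points, and let $W$ be the union of the cycles of length $d_j$. On $U\cup W$ the permutation $\pi$ generates a cyclic group of order $d_j$, and we are in situation (B). The join is divisible and $u\le w-Cd_j$. So Lemma \ref{join2} extends the system.
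\end{proof}

\section{Conclusion}

The table compares the size conditions which are necessary with those under which the existence problem has been solved.

\begin{center}
\small
\begin{tabular}{|p{3.7cm}|p{3.1cm}|p{4.6cm}|}
\hline
Action & Necessary & Solved when\\
\hline
Any group, with $f$ fixed points and regular orbits & $v\ge2f+1$ & $v\ge2f+C|G|$\\
\hline
Permutation of odd order, cycle lengths in a chain & $v_j\ge2v_{j-1}+1$ & $v_j\ge2v_{j-1}+Cd_j$\\
\hline
Any group of odd order & margin $0$ & margin $\eps$, $k(H)\ge C$ and $|W(H)|\ge\eps|F(H)|$\\
\hline
Any group & margin $0$ & the hypotheses of Theorem \ref{main}\\
\hline
\end{tabular}
\end{center}

In the last two rows the conditions refer to each two-point stabilizer $H\ne G$. The constants have not been computed.

Our results do not solve the problem for every action. They do not cover actions with only a few orbits of a relevant type, such as the pyramidal actions themselves. Nor do they cover actions in which a two-point stabilizer $H$ is the stabilizer of a vanishing proportion of $F(H)$. Finally, hypothesis $(ii)$ of Theorem \ref{main} is not sharp. Conditions $(b)$ and $(c)$ of Theorem \ref{pyr} show what must replace it when there are only fixed points and regular orbits. It would be interesting to find the corresponding conditions for arbitrary actions of groups of even order.

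\end{document}
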